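\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}

\title[Smooth quotients of complex tori]{A short proof of the fixed-point theorem for smooth quotients of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a finite group acts on a complex torus without translations and with smooth quotient. Auffarth and Lucchini Arteche showed that the elements having a fixed point then have a common fixed point. Their proof depends on a theorem of Griffeth, established through the Shephard--Todd classification, that a complex reflection group is never the union of its proper reflection subgroups. We give a short proof of both results with no case analysis: the required group element is the local monodromy of a general line through the origin of the orbit space. We also recover, without the classification, the description of the quotient as a fibration in products of projective spaces.
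\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of biholomorphisms of a complex torus $T$, and suppose that $T/G$ is smooth. When $T$ is an abelian variety and $G$ fixes the origin, such quotients were classified by Auffarth and Lucchini Arteche in \cite{AL1}. At the other extreme are the free actions, whose quotients are complex tori or hyperelliptic manifolds. In \cite{AL2} the same authors showed that every smooth quotient is assembled from these two kinds. The aim of this article is to give a simple proof of their main theorem (cf.~Section \ref{sec fixed}):

\begin{theorem}[{\cite[Thm.~1.1]{AL2}}]\label{thm main}
Let $G$ be a finite group of biholomorphisms of a complex torus $T$. Assume that $G$ contains no non-trivial translation and that $T/G$ is smooth. Denote by $F$ the normal subgroup generated by the elements that have a fixed point. Then:
\begin{enumerate}
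\item the action of $G/F$ on $T/F$ is free;
\item the quotient $T/F$ is smooth;
\item some point of $T$ is fixed by all of $F$.
\end{enumerate}
\end{theorem}

Once this point is taken as the origin, $F$ acts by group automorphisms, and the two remaining structure results of \cite[\S1]{AL2} describe the quotient. We prove them as well (cf.~Sections \ref{sec tori} and \ref{sec etale}). They play no part in the proof of Theorem \ref{thm main}.

\begin{proposition}\label{prop fibration}
Let $F$ be a finite group acting on a complex torus $T$ by holomorphic group automorphisms, with $T/F$ smooth. Write $T_0$ for the identity component of $T^F$. Then:
\begin{enumerate}
\item there is an $F$-stable subtorus $P_F$ with $T=T_0+P_F$ and $T_0\cap P_F$ finite, and $P_F$ is an abelian variety; hence $T$ is projective exactly when $T_0$ is;
\item $P_F/F$ is a product of projective spaces, and it is the fiber of a locally trivial fibration $\pi:T/F\to Z:=T_0/(T_0\cap P_F)$.
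\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm etale}
In the setting of Theorem \ref{thm main}, there is a free action of $G/F$ on $Z$ for which $\pi$ is equivariant. The induced map $T/G\to Z/(G/F)$ is a locally trivial fibration in products of projective spaces, and its pullback to $Z$ is $\pi$.
\end{theorem}

The substance of Theorem \ref{thm main} is Item (3). In \cite{AL2} it is reduced to finding, in any complex reflection group $W$, an element lying in no proper reflection subgroup. Griffeth provides this element in the appendix to \cite{AL2}, using the Shephard--Todd classification. He treats the well-generated groups through an inequality between Coxeter numbers and Springer's theory of eigenvalues, the family $G(\ell,m,n)$ through an explicit matrix, the group $G_{15}$ by counting, and the other exceptional groups through Taylor's tables of reflection subgroups. He also asks for a uniform proof. The related work of Popov \cite{Popov} and Rains \cite{Rains} on crystallographic reflection groups, which includes actions with no fixed point, likewise proceeds by classification.

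We keep the reduction of Auffarth and Lucchini Arteche, in a form that needs no decomposition into irreducible factors, and we replace the appendix by one observation. If $H$ is a proper reflection subgroup of $W\subset\GL(V)$, then $V/H\to V/W$ is a map of manifolds whose differential at the origin is not surjective. A general line through the origin of $V/W$ therefore has no local lift to $V/H$, so its local monodromy is not in $H$. The only fact about reflection groups that this requires is the Chevalley--Shephard--Todd Theorem.

The idea of producing distinguished elements of $W$ from lines in $V/W$ is not new: it is how Coxeter elements of well-generated groups appear in the work of Bessis \cite{Bessis}. We have not seen it used to exclude reflection subgroups, and we know of no earlier uniform proof of Griffeth's theorem.

For Proposition \ref{prop fibration} and Theorem \ref{thm etale} we follow the outline of \cite{AL1,AL2}, with two changes. The splitting into irreducible factors is read off from the element constructed above. The factors are then recognized as projective spaces by a criterion of Mori, used as Lazarsfeld \cite{Laz} used it for finite images of $\PP^n$, instead of by the case analysis of \cite{AL1}. For arbitrary smooth images of tori, such products of projective spaces were obtained earlier by Hwang and Mok \cite{HM} and by Demailly, Hwang and Peternell \cite{DHP}.

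\section{Notations and Preliminaries}\label{sec notations}

Write $T=V/\Lambda$, where $V$ is a complex vector space of dimension $n$, and identify every tangent space of $T$ with $V$. A biholomorphism $g$ of $T$ has the form
\[g(x)=g_\lin(x)+g(0),\]
where $g_\lin$ is a group automorphism of $T$, which we also regard as an element of $\GL(V)$. The map $g\mapsto g_\lin$ is a homomorphism, and it is injective on any group without non-trivial translations. We denote stabilizers by subscripts, as in $G_x$, and fixed loci by superscripts, as in $T^g$ or $V^W$.

\begin{definition}
A \emph{pseudoreflection} is an element of $\GL(V)$ of finite order whose fixed space is a hyperplane. A \emph{reflection group} is a finite subgroup of $\GL(V)$ generated by pseudoreflections, the trivial group included. A \emph{reflection subgroup} is a subgroup that is itself a reflection group.
\end{definition}

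We use the Chevalley--Shephard--Todd Theorem \cite{Chevalley,ST} in its two usual forms.
\begin{itemize}
\item[(A)] If $W\subset\GL(V)$ is a reflection group, then $\C[V]^W$ is generated by $n$ algebraically independent homogeneous polynomials.
\item[(B)] The quotient of a complex manifold by a finite group of biholomorphisms is smooth if and only if the stabilizer of each point acts on the tangent space at that point as a reflection group.
\end{itemize}

The polynomials in (A) are the components of the quotient map
\[f_W:V\to V/W=\C^n.\]
This map is finite, hence proper, its fibers are the orbits of $W$, and $f_W^{-1}(0)=\{0\}$. The vectors with non-trivial stabilizer map onto a proper algebraic subset $B\subset\C^n$. Over the complement of $B$, the map $f_W$ is an unramified Galois covering with group $W$.

Since $V/W$ is smooth by (A), statement (B) shows that $W_v$ is a reflection group for every $v\in V$. This is Steinberg's theorem.

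\section{Proof of Theorem \ref{thm main}}\label{sec fixed}

Items (1) and (2) are formal, and we argue as in \cite{AL2}. If $gF$ fixes the image of $x$ in $T/F$, then $g\in F\cdot G_x=F$. So $G/F$ acts freely, and $T/F$ is smooth because it is an unramified covering of $T/G$.

Item (3) rests on the following statement, which is the theorem of Griffeth mentioned in the introduction.

\begin{theorem}\label{thm element}
Every reflection group $W\subset\GL(V)$ has an element that lies in no proper reflection subgroup of $W$.
\end{theorem}

\begin{proof}
Let $H$ be a reflection subgroup of $W$. Since $W$-invariant polynomials are $H$-invariant, we have
\[f_W=p_H\circ f_H\]
for a polynomial map $p_H:\C^n\to\C^n$ with $p_H(0)=0$. Let $L_H\subset\C^n$ be the image of the differential $d_0p_H$.

If $H\neq W$, then $L_H\neq\C^n$. Indeed, take $u\in W\smallsetminus H$ and a vector $v$ with trivial stabilizer in $W$. For every $t\neq0$, the points $f_H(tv)$ and $f_H(tuv)$ are distinct and have the same image under $p_H$. So $p_H$ is not injective in any neighborhood of $0$, and $d_0p_H$ is not invertible by the inverse function theorem.

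We may therefore choose $a\in\C^n$ outside $B$ and outside the finitely many subspaces $L_H$ with $H\neq W$. Only finitely many $t\in\C$ satisfy $ta\in B$, so there is $\varepsilon>0$ such that $ta\notin B$ for $0<|t|<\varepsilon$. The half-plane $\re z<\log\varepsilon$ is simply connected, hence it carries a holomorphic map $\gamma$ to $V$ with
\[f_W(\gamma(z))=e^za.\]
The map $z\mapsto\gamma(z+2\pi i)$ is another lift of $e^za$ through the same Galois covering. Thus there is $w\in W$ such that $\gamma(z+2\pi i)=w\gamma(z)$ for all $z$.

Now let $H$ be a reflection subgroup containing $w$. Then $f_H\circ\gamma$ has period $2\pi i$, so $f_H(\gamma(z))=c(e^z)$ for a holomorphic map $c$ from the punctured disc $0<|t|<\varepsilon$ to $\C^n$. Since $f_W$ is proper and $f_W^{-1}(0)=\{0\}$, we have $\gamma(z)\to0$ as $e^z\to 0$. Hence $c$ extends holomorphically to the disc, with $c(0)=0$. Differentiating the identity $p_H(c(t))=ta$ at $t=0$ gives
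\[a=d_0p_H(c'(0))\in L_H.\]
By the choice of $a$, this forces $H=W$.
\end{proof}

\begin{proof}[Proof of Item (3)]
The group $F$ is generated by the stabilizers $G_x=F_x$, and each $(F_x)_\lin$ is a reflection group by (B). So $W:=F_\lin$ is a reflection group. Let $w\in W$ be given by Theorem \ref{thm element}, and let $g\in F$ be the element with $g_\lin=w$. If $g$ fixes $x\in T$, then the reflection subgroup $(F_x)_\lin$ contains $w$ and so equals $W$. As $F\to W$ is bijective, $F_x=F$. In the same way, if $w$ fixes $v\in V$, then $W_v=W$. Thus
\begin{equation}\label{eq fixed}
T^g=T^F\qquad\text{and}\qquad V^w=V^W,
\end{equation}
and it remains to find a fixed point of $g$.

Choose a $W$-invariant Hermitian inner product on $V$. For every $u\in W$ we have
\[(1-u)V=(V^u)^\perp\subset(V^W)^\perp=(V^w)^\perp=(1-w)V,\]
and therefore
\begin{equation}\label{eq P}
P_F:=\sum_{u\in W}(1-u)T=(1-w)T.
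\end{equation}
If $h\in F$ fixes a point $y$, then $h(x)-x=(1-h_\lin)(y-x)\in P_F$ for all $x\in T$, so $h$ preserves each coset of $P_F$. Such elements generate $F$, hence $g$ also preserves each coset. In particular $g(0)\in P_F$. By \eqref{eq P} we can write $g(0)=x-w(x)$ for some $x\in T$, and then $g(x)=w(x)+g(0)=x$.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\begin{rem}
For $W=S_n$ acting on $\C^n$, one may take $f_W$ to send the roots of a monic polynomial to its coefficients. A general line is then the family $X^n+t(a_1X^{n-1}+\cdots+a_n)$ with $a_n\neq0$. Its roots are permuted cyclically as $t$ turns around $0$, so $w$ is an $n$-cycle.
\end{rem}

\section{Proof of Proposition \ref{prop fibration}}\label{sec tori}

We may assume that $F$ acts faithfully. Section \ref{sec fixed} then applies with $G=F=W$ and $g=w$. The subtorus $P_F$ of \eqref{eq P} is $F$-stable and has tangent space $(V^F)^\perp$, so it is complementary to $T_0$. We identify $Z$ with $T/P_F$. The projection $T\to Z$ is $F$-invariant and induces $\pi:T/F\to Z$.

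If $\sigma:U\to T_0$ is a local section of the covering $T_0\to Z$, then $(z,x)\mapsto\sigma(z)+x$ identifies $U\times P_F$ with the preimage of $U$ in $T$, and $F$ acts on the second factor only. Hence $\pi$ is locally trivial with fiber $P_F/F$. In particular this fiber is smooth.

Next, write $V=V^F\oplus V_1\oplus\cdots\oplus V_r$ with each $V_i$ irreducible. A pseudoreflection of $F$ acts non-trivially on exactly one summand. So $F=F_1\times\cdots\times F_r$, where $F_i$ acts on $V_i$ as a non-trivial irreducible reflection group and acts trivially on the other summands. Write $w=w_1\cdots w_r$ accordingly. By \eqref{eq fixed}, $1-w_i$ is invertible on $V_i$, so $P_i:=(1-w_i)T$ is a subtorus with tangent space $V_i$.

\begin{lemma}\label{lem split}
The sum map $P_1\times\cdots\times P_r\to P_F$ is an isomorphism. Consequently $P_F/F\simeq\prod_iP_i/F_i$, and every $P_i/F_i$ is smooth.
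\end{lemma}

\begin{proof}
The map is $F$-equivariant and surjective. Suppose that $\sum x_i=0$ with $x_i\in P_i$. Write $x_i=(1-w_i)y_i$ with $y_i\in P_i$, and put $y=\sum y_i$. Then $(1-w)y=\sum x_i=0$, so $y$ is fixed by all of $F$ by \eqref{eq fixed}. Hence $x_i=(1-w_i)y=0$ for every $i$.
\end{proof}

To identify the factors we use Mori's characterization of projective space \cite{Mori}, in the form given in \cite[\S4]{Laz} (see also \cite[Thm.~V.3.2]{Kollar}).

\begin{theorem}[Mori]\label{thm Mori}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$ with $-K_X$ ample, and let $\Theta_X$ be its tangent bundle. Assume that, for a general point $x\in X$, the bundle $\nu^*\Theta_X$ is ample for every non-constant morphism $\nu:\PP^1\to X$ whose image contains $x$. Then $X\simeq\PP^n$.
\end{theorem}

The following lemma, applied to each pair $(P_i,F_i)$, finishes the proof of Proposition \ref{prop fibration}.

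\begin{lemma}\label{lem irred}
Assume in addition that $F$ is non-trivial and acts irreducibly on $V$. Then $T$ is an abelian variety and $X:=T/F$ is a projective space.
\end{lemma}

\begin{proof}
For each pseudoreflection $s\in F$, the image $E_s=(1-s)T$ is an elliptic curve, and $T^s$ is the fiber of $1-s:T\to E_s$ over $0$. Since $V^F=0$, the resulting homomorphism $T\to\prod_sE_s$ is finite. So the divisor $D=\sum_sT^s$ is ample, and $T$ and $X$ are projective. The ramification divisor $R$ of the quotient map $q:T\to X$ contains every component of $D$. For large $m$ the divisor $mR-D$ is thus effective, hence nef because $T$ is an abelian variety. It follows that $R\sim q^*(-K_X)$ is ample, and so is $-K_X$.

Let $\nu:\PP^1\to X$ be a non-constant morphism whose image is not contained in $q(R)$. By Theorem \ref{thm Mori} it suffices to show that $\nu^*\Theta_X$ is ample. As this bundle is a sum of line bundles, we must show that $\nu^*\Omega_X$ has no non-zero section.

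Suppose that it has one. Let $C$ be the normalization of a component of $\PP^1\times_XT$ dominating $\PP^1$, with its non-constant map $\varphi:C\to T$. The section pulls back to a non-zero section $\eta$ of $(q\varphi)^*\Omega_X$. The holomorphic map
\[C\to V^*,\qquad c\mapsto\eta_c\circ d_{\varphi(c)}q,\]
is constant because $C$ is compact and connected. Its value $\xi$ is non-zero because $\varphi(C)\not\subset R$.

Let $v\in V$ be a non-zero vector in the image of $d\varphi$ at some point. If a pseudoreflection $s\in F$ moves $v$, then $(1-s)\circ\varphi:C\to E_s$ is non-constant and hence surjective, so $s$ fixes some point $\varphi(c)$. Differentiating $q\circ s=q$ at that point gives $\xi\circ s=\xi$. Thus $\xi$ vanishes on
\[V':=\sum_{s\,:\,sv\neq v}(1-s)V,\]
where $s$ runs over pseudoreflections. This subspace is non-zero since $V^F=0$. A pseudoreflection $s$ that moves $v$ preserves $V'$ because $(1-s)V\subset V'$, and one that fixes $v$ preserves $V'$ because it permutes the summands. By irreducibility $V'=V$, which contradicts $\xi\neq0$.
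\end{proof}

\section{Proof of Theorem \ref{thm etale}}\label{sec etale}

By Theorem \ref{thm main}, $T/F$ is smooth and we may place the origin at a fixed point of $F$, so Section \ref{sec tori} applies. Since $G_\lin$ normalizes $W=F_\lin$, it preserves $P_F=\sum_{u\in W}(1-u)T$. Therefore $G$ permutes the cosets of $P_F$, and we saw in Section \ref{sec fixed} that $F$ preserves each of them. This defines an action of $G/F$ on $Z=T/P_F$ for which $\pi$ is equivariant.

Let $S\leq G/F$ be the stabilizer of a point $z\in Z$. It acts on the fiber $X=\pi^{-1}(z)$, and it does so freely by Item (1) of Theorem \ref{thm main}. The holomorphic Euler characteristic is multiplicative in finite unramified coverings, and $X$ is a product of projective spaces, so
\[1=\chi(\mathcal O_X)=|S|\cdot\chi(\mathcal O_{X/S}).\]
Hence $S$ is trivial, and $G/F$ acts freely on $Z$.

Finally, every point of $Z$ has an open neighborhood $U$ that is disjoint from its images under the non-trivial elements of $G/F$. Over the image of $U$, the map $T/G\to Z/(G/F)$ is identified with $\pi^{-1}(U)\to U$. It is therefore locally trivial with fiber $P_F/F$, and its pullback to $Z$ is $\pi$. \qed

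\end{document}
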